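\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Wscr}{\mathcal{W}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\prove}{\par\smallskip\noindent{\bf Proof}:\quad}
\newcommand{\done}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}:\ }

\begin{document}

\title{Eight Fifths for TSP Paths and $T$-Tours\\ by Averaging Cut Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Seb\H{o}'s theorem that parity correction in the Best of Many Christofides algorithm costs on average at most $3/5$ of the fractional optimum. The theorem yields the ratio $8/5$ for the metric $\{s,t\}$-path TSP and for $T$-tours with arbitrary $T$.

Earlier proofs design a fractional parity correction for each tree, repair it on the narrow cuts, and balance its coefficients. We average the optimal dual solutions instead, which are packings of cuts. No correction vector is built and no parameter is chosen. The only nonlinear step is $\pi(1-\pi)\le 1/4$.

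The equality case of the proof leads to an example on six vertices, with $|T|=4$, showing that the constant $3/5$ is best possible.

\smallskip\noindent
{\footnotesize {\bf keywords}: path TSP, $T$-tour, $T$-join, packing of cuts, approximation algorithm}
\end{abstract}

\section{Introduction}

A salesman leaves a city $s$, must call at every city of a road network, and wishes to finish in a city $t$ after driving as little as possible. The roads he uses form a connected spanning multigraph whose odd degree vertices are $s$ and $t$. Prescribing any even set $T$ of odd degree vertices gives the $T$-tour problem.

Christofides' method \cite{Chr76} takes a minimum spanning tree and then corrects the parities of its degrees. For $T=\emptyset$, Wolsey \cite{Wol80} showed that the correction costs at most half of the fractional optimum. For paths the method has ratio $5/3$ \cite{Hoo91}. An, Kleinberg and Shmoys \cite{AKS} lowered this to $(1+\sqrt5)/2$ by trying every tree in a decomposition of a fractional optimum. For the same algorithm and arbitrary $T$, Cheriyan, Friggstad and Gao \cite{CFG} proved the ratio $13/8$, and Seb\H{o} \cite{Seb13} proved $8/5$.

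Seb\H{o}'s analysis was later streamlined by Gao \cite{Gao15} and Vygen \cite{Vyg16} for paths, and by Traub \cite[Section~4]{Tra20} for arbitrary $T$. Other algorithms now achieve better ratios. For paths, Zenklusen \cite{Zen19} obtained $3/2$, and a recent preprint of Li \cite{Li26} obtains $3/2$ relative to the fractional optimum. For $T$-tours, Traub \cite{Tra20} obtained $11/7$, with Seb\H{o}'s analysis as one ingredient. These results do not replace Seb\H{o}'s theorem, which applies to every $T$ and every decomposition into trees. See \cite{TV24} for an account of the field.

\medskip
The proofs in \cite{Seb13,Gao15,Vyg16,Tra20} all bound the parity correction by constructing a point of a $T$-join polyhedron. We work on the dual side, where an optimal solution can simply be taken and averaged over the trees. The combinatorial observations that we need come from \cite{AKS,Seb13} and are reproved here. What is new is the way the theorem is deduced from them. The whole proof consists of Lemma~\ref{lem:lonely} and Section~\ref{sec:proof}. Section~\ref{sec:connections} compares it with its predecessors and shows that the bound is attained.

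\section{Notation, Terminology and Preliminaries}

Throughout, $G=(V,E)$ is a connected graph, $c:E\to\mathbb{R}_+$ is a length function, and $T\subseteq V$ has even size. For $z\in\mathbb{R}^E$ and $A\subseteq E$ put $z(A):=\sum_{e\in A}z(e)$, and let $\chi_A$ be the incidence vector of $A$. A {\em cut} is the set $\delta(X)$ of edges leaving a set $X$, $\emptyset\ne X\subsetneq V$. It is a {\em $T$-cut} if $|X\cap T|$ is odd.

\head{Tours}
Let $T_F$ be the set of odd degree vertices of an edge set $F$. If $T_F=T$, then $F$ is a {\em $T$-join}. Summing degrees over one side of a cut shows that {\em every $T$-join meets every $T$-cut}. The minimum length of a $T$-join is $\tau(G,T,c)$. A {\em $T$-tour} is a connected spanning multigraph, using each edge of $G$ at most twice, whose set of odd degree vertices is $T$. The minimum length of a $T$-tour is $\opt$.

A spanning tree $F$ contains a unique $T$-join $F(T)$. The remainder $F\setminus F(T)$ is a $T_F\triangle T$-join, where $\triangle$ is the symmetric difference. Adding any $T_F\triangle T$-join to $F$ gives a $T$-tour; this is {\em parity correction}.

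\head{Linear Relaxation}
For a partition $\Wscr$ of $V$, let $\delta(\Wscr)$ be the set of edges between different classes. As in \cite{Seb13}, $P(G,T)$ is the set of $x\in[0,2]^E$ with
\begin{align*}
x(C)&\ge 2 &&\text{for every cut $C$ that is not a $T$-cut,}\\
x(\delta(\Wscr))&\ge|\Wscr|-1 &&\text{for every partition $\Wscr$ of $V$.}
\end{align*}
Let $x^*$ minimize $c^\top x$ over $P(G,T)$. Every $T$-tour satisfies the constraints, so $c^\top x^*\le\opt$. By the partition constraints, $x^*$ dominates a convex combination $\sum_F\lambda_F\chi_F$ of spanning trees \cite[Section~50.5]{Sch03}. Both $x^*$ and such a combination can be found in polynomial time \cite{BC87,GLS81}. These standard facts serve only to set up the algorithm.

\head{Packings}
A {\em packing} gives each cut $C$ a weight $y(C)\ge0$ so that $\sum_{C\ni e}y(C)\le c(e)$ for all $e\in E$. Multiplying by $z(e)$ and summing over the edges, we get
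\begin{equation}\label{eq:weak}
\sum_C y(C)\,z(C)\le c^\top z\qquad\text{for all } z\in\mathbb{R}_+^E .
\end{equation}
The one result that our proof imports is the classical min-max theorem for joins. The earlier proofs use the same theorem in its primal form.

\begin{theorem}[Edmonds and Johnson \cite{EJ73}]\label{thm:EJ}
For every $T'\subseteq V$ of even size there is a packing $y$, positive only on $T'$-cuts, with $\sum_C y(C)=\tau(G,T',c)$. A shortest $T'$-join can be computed in polynomial time.
\end{theorem}

\section{Results}

\noindent{\bf Best of Many Christofides Algorithm \cite{AKS}}:
Compute $x^*$ and a convex combination $\sum_F\lambda_F\chi_F\le x^*$ of spanning trees. Add a shortest $T_F\triangle T$-join to each tree $F$ with $\lambda_F>0$. Return the shortest of these $T$-tours.

\medskip
Here is the main theorem of \cite{Seb13}, stated with only the hypotheses that are used.

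\begin{theorem}[Seb\H{o}]\label{thm:main}
Let $x\in\mathbb{R}_+^E$ satisfy $x(C)\ge2$ for every cut $C$ that is not a $T$-cut. Let $\Fscr$ be a random spanning tree with $\Ex[\chi_\Fscr]\le x$. Then
\[
\Ex[\tau(G,T_\Fscr\triangle T,c)]\le\frac35\,c^\top x .
\]
\end{theorem}

\noindent{\bf Corollary}: {\em The algorithm returns a $T$-tour of length at most $\frac85c^\top x^*\le\frac85\opt$.}

\prove Take $x:=x^*$ and $\Pr(\Fscr=F):=\lambda_F$. The shortest of the tours is no longer than their mean, which is $\Ex[c(\Fscr)]+\Ex[\tau(G,T_\Fscr\triangle T,c)]\le\frac85c^\top x^*$.
\done

For metric lengths and $T=\{s,t\}$, shortcutting an Euler trail of this tour gives a Hamiltonian path from $s$ to $t$ with the same guarantee.

Adapting a term of \cite{SvZ19}, we call a $T$-cut $Q$ {\em lonely} in a spanning tree $F$ if $|Q\cap F|=1$. The following observations are from \cite{AKS,Seb13}.

\begin{lemma}\label{lem:lonely}
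Let $Q$ be lonely in $F$, with $Q\cap F=\{e\}$. Then $e\in F(T)$, the cut $Q$ is not a $T_F\triangle T$-cut, and $Q$ is determined by $F$ and $e$.
\end{lemma}

\prove The $T$-cut $Q$ meets $F(T)$, so $e\in F(T)$. Hence $Q$ misses the $T_F\triangle T$-join $F\setminus F(T)$, and so it is not a $T_F\triangle T$-cut. The two sides of $Q$ are the two components of $(V,F\setminus\{e\})$.
\done

\section{Proof}\label{sec:proof}

We prove Theorem~\ref{thm:main}. Below, $C$ ranges over all cuts and $Q$ over all $T$-cuts. Put $\bar\tau:=\Ex[\tau(G,T_\Fscr\triangle T,c)]$ and $p:=\Ex[c(\Fscr(T))]$. Since $\Fscr\setminus\Fscr(T)$ is a $T_\Fscr\triangle T$-join,
\begin{equation}\label{eq:split}
\bar\tau+p\le\Ex[c(\Fscr)]\le c^\top x .
\end{equation}
For each spanning tree $F$, let $y_F$ be a packing given by Theorem~\ref{thm:EJ} for $T'=T_F\triangle T$. Thus $\sum_C\Ex[y_\Fscr(C)]=\bar\tau$. Define
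\[
\pi_Q:=\Pr(Q\text{ is lonely in }\Fscr),\qquad
m_Q:=\Ex[\,y_\Fscr(Q)\mid Q\text{ is not lonely in }\Fscr\,],
\]
with $m_Q:=0$ if $\pi_Q=1$. By Lemma~\ref{lem:lonely}, $y_F(Q)=0$ when $Q$ is lonely in $F$. Therefore
\begin{equation}\label{eq:mean}
\Ex[y_\Fscr(Q)]=(1-\pi_Q)\,m_Q .
\end{equation}

\head{Claim 1} $\sum_Q m_Q\le 2p$.

\medskip
For every spanning tree $F$ we have
\[
\sum_Q y_F(Q)\le c(F(T))\qquad\text{and}\qquad
\sum_{Q\text{ lonely in }F}m_Q\le c(F(T)).
\]
The first inequality follows from \eqref{eq:weak} with $z=\chi_{F(T)}$, because $F(T)$ meets every $T$-cut. For the second, $m_Q$ is an average of weights of $Q$ in packings, so $m_Q\le c(e)$ for each $e\in Q$; and by Lemma~\ref{lem:lonely}, distinct lonely cuts contain distinct edges of $F(T)$. Taking expectations gives $\sum_Q(1-\pi_Q)m_Q\le p$ and $\sum_Q\pi_Qm_Q\le p$. The claim is the sum of these two.

\head{Claim 2} $2\bar\tau\le c^\top x+\frac14\sum_Q m_Q$.

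\medskip
A spanning tree meets every cut, so $x(Q)\ge\Ex[|Q\cap\Fscr|]\ge2-\pi_Q$ for each $T$-cut $Q$. All other cuts have $x(C)\ge2$. By \eqref{eq:weak} with $z=x$, and then by \eqref{eq:mean},
\[
c^\top x\ \ge\ \sum_C\Ex[y_\Fscr(C)]\,x(C)\ \ge\ 2\bar\tau-\sum_Q\pi_Q(1-\pi_Q)\,m_Q .
\]
The claim follows, as $\pi_Q(1-\pi_Q)\le\frac14$ and $m_Q\ge0$.

\medskip
The two claims give $4\bar\tau\le2c^\top x+p$. Adding \eqref{eq:split} gives $5\bar\tau\le3c^\top x$.
\done

\section{Connections}\label{sec:connections}

We close with the relation to the earlier proofs, the case of equality, and two questions.

\medskip\noindent{\bf 5.1}
In the common form given by Vygen \cite{Vyg16}, the analyses of \cite{AKS,Seb13,Gao15} assign to a tree $F$ the vector
\[
\beta x^*+(1-2\beta)\chi_{F\setminus F(T)}+\alpha\chi_{F(T)}
+\sum_Q\max\{0,\,2\beta-\alpha-\beta x^*(Q)\}\,v^Q .
\]
The sum runs over the {\em narrow} cuts, those with $x^*(Q)<2$, that $F$ crosses an even number of times, and $v^Q$ is an auxiliary vector with $v^Q(Q)\ge1$. To reach $8/5$ one chooses the $v^Q$, checks feasibility for each kind of cut, bounds a rational function of $x^*(Q)$, and selects $\alpha$ and $\beta$. Traub's version \cite{Tra20} has the same steps, with $\beta=1/2$ and $\alpha=1/8$, and then uses \eqref{eq:split}.

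From this line of work we have kept Seb\H{o}'s splitting \eqref{eq:split}, Lemma~\ref{lem:lonely}, and the estimate $x(Q)\ge2-\pi_Q$ of \cite{AKS}. The bound $\sum_Q\pi_Qm_Q\le p$ is Seb\H{o}'s count of lonely edges. Gao \cite{Gao15} writes it in a similar scalar form, with the length of a cheapest edge of $Q$ in place of $m_Q$. The nearest relative of our factor $1/4$ is in \cite[Section~2.2]{Vyg16}. There Vygen recovers $8/5$ for paths from $a+b\ge4ab$ (for $a,b\ge0$, $a+b\le1$), after constructing correction vectors and reducing their cost to a condition on the ``benefit'' at each narrow cut.

We have dropped the narrow cuts, the vectors $v^Q$, the correction vector with its truncation and feasibility check, and the parameters. The two approaches are linked by linear programming duality, but they demand different amounts of work. A correction vector must be feasible cut by cut and tree by tree, so the share of each of its ingredients has to be decided in advance. The weights $m_Q$ are supplied by the optimal packings. They satisfy two bounds with the complementary coefficients $1-\pi_Q$ and $\pi_Q$, and these bounds only have to be added.

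\medskip\noindent{\bf 5.2}
An example in \cite{Seb13} shows that $3/5$ cannot be replaced by a constant below $1/2$. Section~\ref{sec:proof} tells us what an example attaining $3/5$ must look like: every packing saturates every edge in the support of $x$, and every $T$-cut with $m_Q>0$ is lonely exactly half of the time. This can be arranged with two trees in a bipartite graph, the two packings being the stars of the two colour classes.

\head{Proposition}
{\em There is an instance with $|V|=6$, $|T|=4$ and unit lengths in which Theorem~\ref{thm:main} holds with equality for an optimal $x^*\in P(G,T)$.}

\prove Let $G=K_{3,3}$ with classes $\{a_0,a_1,a_2\}$ and $\{b_0,b_1,b_2\}$, and let $T=\{a_1,a_2,b_1,b_2\}$. Let $\Fscr$ be uniformly distributed on the two spanning trees
\[
F_1=\delta(\{b_0\})\cup\{a_1b_1,a_2b_2\},\qquad
F_2=\delta(\{a_0\})\cup\{a_1b_2,a_2b_1\}.
\]
Then $x^*:=\Ex[\chi_\Fscr]$ is $1$ on $a_0b_0$ and $1/2$ on the other eight edges. The stars of $a_0$ and $b_0$ have value $2$, and the other four stars are $T$-cuts. Every remaining cut of $K_{3,3}$ has at least four edges, hence value at least $2$. As an average of spanning trees, $x^*$ also satisfies the partition constraints. So $x^*\in P(G,T)$. It is optimal, because $c^\top x^*=5$ and the partition into singletons forces $x(E)\ge5$.

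The set $T_{F_1}\triangle T=\{a_0,a_1,a_2,b_0\}$ contains three pairwise nonadjacent vertices, so a parity correction of $F_1$ needs three edges. The same holds for $T_{F_2}\triangle T=\{b_0,b_1,b_2,a_0\}$. A star attains this in each case, so $\bar\tau=3=\frac35c^\top x^*$.
\done

\noindent{\bf 5.3}
With these two trees the algorithm returns a tour of length $8=\frac85c^\top x^*$. However, the circuit $a_0b_0a_1b_1$ together with $a_1b_2$ and $a_2b_1$ is a $T$-tour of length $6$. It is optimal, since the degrees of a $T$-tour have an even sum on each colour class. So the example leaves two questions unanswered. Is $8/5$ also the worst ratio of the algorithm relative to $\opt$? Can the constant $3/5$ be lowered, for arbitrary decompositions, when $|T|=2$?

\end{document}
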